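\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\ul}{\underline}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Low SNR Capacity of Fading Channels -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At low signal-to-noise ratio (SNR), the capacity of a peak-limited
noncoherent Rayleigh fading channel with memory is quadratic in the SNR.
Sethuraman, Wang, Hajek and Lapidoth found the coefficient for
multiple-input multiple-output (MIMO) channels with sum power constraints,
along with an upper bound that holds at every SNR. A short, self-contained
proof of both results is given here, under the original hypotheses. The
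upper bound comes from Jensen's inequality in an eigenbasis of the
conditional output covariance. The matching lower bound comes from the
Cauchy--Schwarz inequality and two moments of a quadratic statistic.
Neither prediction theory nor an asymptotic expansion of mutual information
is needed. The limits for separable channels with individual power
constraints or with delay spread follow in a few lines.
\end{abstract}

\begin{center} \small\bfseries Index Terms \end{center}
Low SNR, noncoherent capacity, correlated fading, MIMO, Jensen's inequality,
Pinsker's inequality

\section{Introduction}

This paper concerns a MIMO channel whose gains are independent stationary
Gaussian processes, observed by neither the transmitter nor the receiver.
The input is limited in both peak and average power. The main theorem of
Sethuraman, Wang, Hajek and Lapidoth \cite[Sec.~III]{SWHL07} treats
constraints on the total power of the transmit antennas. It bounds the
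capacity from above at every SNR $\rho$, shows that the bound is tight as
$\rho\to0$, and identifies the limit of capacity divided by $\rho^2$. We
restate it as Propositions \ref{prop:upper} and \ref{prop:limit} and prove
it from first principles.

The proofs for \cite{SWHL07} appeared in \cite{SWHL09}, which builds on the
single-input single-output (SISO) work \cite{SH06,LW06} and ties the limit
to the prediction of the fading from its noisy past. The argument, as laid
out for SISO channels by Lapidoth and Wang \cite{LW06}, has two substantial
imported ingredients. The converse uses the Kolmogorov--Szeg\H{o} formula
for the prediction error. The direct part uses the second-order expansion of
mutual information due to Prelov and Verd\'u \cite{PV04}; see
\cite{HS02,RH04} for related expansions. Durisi et al.\ \cite{DSBS10} reach
a converse of the same type through the relation between mutual information
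and mean-square error and the formula for the noncausal estimation error.
Schuster et al.\ \cite{SDBP08} extend that work to multiple antennas.

Here the imported ingredients are replaced by two elementary arguments. For
the converse, Jensen's inequality bounds the conditional output entropy
directly, at every block length and for all transmit antennas at once. This
use of Jensen's inequality is the one behind the Berezin--Lieb inequalities
\cite{Berezin72,Lieb73}. For one antenna, the determinant bound it produces
goes back to Sethuraman and Hajek \cite{SH05}.

For the direct part, the converse has made an exact expansion unnecessary,
and a lower bound is enough. The classical proof of Pinsker's inequality
\cite{Kemperman69}, run with a test function, gives such a bound with the
right constant. The test function form of the inequality is in Gilardoni
\cite[Lemma~1 and Sec.~3]{Gilardoni06}; see \cite{NS20} for a sharp version.
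Our test function is a centered form of the usual quadratic detector for weak
random signals \cite{Poor94}. The input distribution and the use of
independent blocks are taken from \cite{SWHL07,LW06}, and the input is
related to the one of Srinivasan and Varanasi \cite{SV09}. The contribution
of this paper is the observation that these tools suffice for the whole
theorem.

\section{Preliminaries}

Throughout, $k\in\{0,\dots,N_T-1\}$ indexes transmit antennas and
$l\in\{0,\dots,N_R-1\}$ indexes receive antennas. Logarithms are natural,
$j=\sqrt{-1}$, $\Id$ is an identity matrix, $\|\cdot\|_F$ is the Frobenius
norm, and $\av{f}=\int_{-\pi}^{\pi}f(\omega)\frac{d\omega}{2\pi}$. The
channel is
\[
Y_l(n)=\sqrt\rho\sum_k H_{k,l}(n)Z_k(n)+W_l(n).
\]
The $W_l(n)$ are independent proper complex normal (PCN) variables with mean
zero and variance one. Each $H_{k,l}$ is a mean zero stationary PCN process
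with spectral density $S_{k,l}$ and autocorrelation
$R_{k,l}(n)=E[H_{k,l}(n)H_{k,l}^*(0)]=\av{S_{k,l}e^{jn\omega}}$. The input,
the noise and the $N_TN_R$ fading processes are independent. As in
\cite{SWHL07}, assume that
\[
\lambda_{k,l}=\sum_{n\in\mathbb Z}|R_{k,l}(n)|^2=\av{S_{k,l}^2}<\infty,
\]
and set $I_{k,l}(\rho)=\av{\log(1+\rho S_{k,l})}$. For $\beta\ge1$, the
{\em sum constraints} are
\begin{equation}\label{eq:sum}
\|\ul Z(n)\|^2\le1,\quad E\|\ul Z(n)\|^2\le 1/\beta\quad\text{for all }n.
\end{equation}

For a block of $N$ channel uses, write $Z$ for the whole input and stack the
outputs into one vector $Y=\sqrt\rho X+W$. Given $Z=z$, the vector $X$ is PCN
with mean zero. Its covariance $\Gamma_z$ is block diagonal, with one
$N\times N$ block for each receive antenna:
\begin{equation}\label{eq:cov}
\Gamma_{z,l}(m,n)=\sum_k z_k(m)z_k^*(n)R_{k,l}(m-n).
\end{equation}

The capacity is $C_s(\rho,\beta)=\lim_{N\to\infty}\frac1N\sup I(Z;Y)$, where
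the supremum is over inputs obeying \eqref{eq:sum}. If two consecutive blocks
carry independent inputs, the chain rule gives
$I(Z,\tilde Z;Y,\tilde Y)\ge I(Z;Y)+I(\tilde Z;\tilde Y)$. By stationarity,
the supremum is therefore superadditive in $N$. So the limit exists, and for
every $N$ and every admissible input,
\begin{equation}\label{eq:block}
C_s(\rho,\beta)\ge I(Z;Y)/N .
\end{equation}

\section{MIMO Channels with Sum Constraints}\label{sec:sum}

Let ${\cal A}(\beta)=\{\ul a: a_k\ge0\ \forall k,\ \sum_k a_k\le1/\beta\}$
and $r_l(\ul a)=\sum_k a_kR_{k,l}(0)$. Define
\begin{align*}
G_\rho(\ul a)&=\sum_l\Big\{\log\big(1+\rho\,r_l(\ul a)\big)
   -\sum_k a_kI_{k,l}(\rho)\Big\},\\
F(\ul a)&=\frac12\sum_l\Big\{\sum_k a_k\lambda_{k,l}-r_l(\ul a)^2\Big\},
\end{align*}
and $U(\rho,\beta)=\max_{\ul a\in{\cal A}(\beta)}G_\rho(\ul a)$. The theorem
of \cite{SWHL07} consists of the following two statements.

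\begin{prop}\label{prop:upper}
$C_s(\rho,\beta)\le U(\rho,\beta)$ for all $\rho>0$ and $\beta\ge1$.
\end{prop}

\begin{prop}\label{prop:limit}
For every $\beta\ge1$,
\[
\lim_{\rho\to0}\frac{C_s(\rho,\beta)}{\rho^2}
=\lim_{\rho\to0}\frac{U(\rho,\beta)}{\rho^2}
=\max_{\ul a\in{\cal A}(\beta)}F(\ul a).
\]
\end{prop}

\begin{IEEEproof}[Proof of Proposition \ref{prop:upper}]
Fix $l$ and an input block $z$ that meets the peak constraint. Let
$v_k(\omega)\in\mathbb C^N$ have entries $z_k(n)e^{jn\omega}$. Comparing
entries shows that
\begin{align*}
\sum_k\av{S_{k,l}\,v_kv_k^\dagger}&=\Gamma_{z,l},\\
\sum_k\av{v_kv_k^\dagger}&=\operatorname{diag}\big(\|\ul z(n)\|^2\big)
   \preceq\Id .
\end{align*}
Hence, for a unit vector $u$, the weights
$|u^\dagger v_k(\omega)|^2\frac{d\omega}{2\pi}$ on pairs $(k,\omega)$ have
total mass at most one. Apply Jensen's inequality to the concave function
$\log(1+\rho s)$ at the points $s=S_{k,l}(\omega)$, putting any missing mass
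at $s=0$:
\[
\log(1+\rho\,u^\dagger\Gamma_{z,l}u)\ge
\sum_k\av{\log(1+\rho S_{k,l})\,|u^\dagger v_k|^2}.
\]
Sum over $u$ in an orthonormal eigenbasis of $\Gamma_{z,l}$. Since
$\sum_u|u^\dagger v_k(\omega)|^2=\sum_n|z_k(n)|^2$ for every $\omega$,
\begin{equation}\label{eq:det}
\log\det(\Id+\rho\Gamma_{z,l})\ge\sum_k I_{k,l}(\rho)\sum_n|z_k(n)|^2 .
\end{equation}

Now let $Z$ obey \eqref{eq:sum}, and put $a_k=\frac1N\sum_nE|Z_k(n)|^2$, so
that $\ul a\in{\cal A}(\beta)$. Given $Z$, the output is PCN with covariance
$\Id+\rho\Gamma_Z$, so \eqref{eq:det} yields
\[
h(Y|Z)\ge N\sum_l\Big\{\log(\pi e)+\sum_k a_kI_{k,l}(\rho)\Big\}.
\]
The $N$ outputs at antenna $l$ have average power $1+\rho\,r_l(\ul a)$, so
the Gaussian maximum entropy bound yields
\[
h(Y)\le N\sum_l\Big\{\log(\pi e)+\log\big(1+\rho\,r_l(\ul a)\big)\Big\}.
\]
Subtracting gives $I(Z;Y)/N\le G_\rho(\ul a)\le U(\rho,\beta)$.
\end{IEEEproof}

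The lower bound rests on one lemma.

\begin{lem}\label{lem:lower}
Let $Y=\sqrt\rho X+W$, where $W$ is a PCN vector with mean zero and
covariance $\Id$, independent of $(Z,X)$. Suppose that the law of $(Z,X)$
does not depend on $\rho$ and that $E[\|X\|^4\,|\,Z]$ is bounded. Put
$\Gamma_z=E[XX^\dagger|Z=z]$ and $V=E\|\Gamma_Z-E\Gamma_Z\|_F^2$. Then
\[
\liminf_{\rho\to0}\frac{I(Z;Y)}{\rho^2}\ge\frac V2 .
\]
\end{lem}

\begin{IEEEproof}
Let $P$ be the law of $(Z,Y)$, let $Q$ be the product of its marginals, and
let $t=dP/dQ=p(y|z)/p(y)$. With $f(t)=t\log t-t+1\ge0$ we have
$I(Z;Y)=E_Qf(t)$. Also
\[
(t-1)^2\le\tfrac23(t+2)f(t)\qquad(t>0),
\]
because the right side minus the left side has value and slope zero at
$t=1$, and has second derivative $4f(t)/(3t)\ge0$. Let $g(z,y)$ be real and
square integrable under $P$ and $Q$. Since $E_Pg-E_Qg=E_Q[g\,(t-1)]$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
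(E_Pg-E_Qg)^2\le\tfrac23\big(E_Pg^2+2E_Qg^2\big)\,I(Z;Y).
\end{equation}

Set $\Delta_z=\Gamma_z-E\Gamma_Z$ and take
\[
g(z,y)=y^\dagger\Delta_zy-\tr\Delta_z .
\]
From $E\Delta_Z=0$ and $E_P[YY^\dagger|Z]=\Id+\rho\Gamma_Z$ we get
\[
E_Qg=0,\qquad E_Pg=\rho\,E\tr(\Delta_Z\Gamma_Z)=\rho V .
\]
Both $E_Pg^2$ and $E_Qg^2$ are polynomials in $\sqrt\rho$. Their coefficients
are finite because $\Delta_Z$ is bounded and $E\|X\|^4<\infty$. Both have
constant term $E[g(Z,W)^2]$. This equals $V$, since
\[
g(z,W)=\sum_{m,n}\Delta_z(m,n)\,(W_m^*W_n-\delta_{mn})
\]
and the variables $W_m^*W_n-\delta_{mn}$, formed from the coordinates of $W$,
are orthonormal. Thus \eqref{eq:cs} reads
$\rho^2V^2\le(2V+o(1))\,I(Z;Y)$. This proves the lemma if $V>0$, and the case
$V=0$ is trivial.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:limit}]
Let $\psi_\rho(s)=(\rho s-\log(1+\rho s))/\rho^2$ for $s\ge0$. Since
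$\av{S_{k,l}}=R_{k,l}(0)$,
\[
\frac{G_\rho(\ul a)}{\rho^2}
=\sum_l\Big\{\sum_k a_k\av{\psi_\rho(S_{k,l})}-\psi_\rho(r_l(\ul a))\Big\}.
\]
We have $0\le\psi_\rho(s)\le s^2/2$, and $\psi_\rho(s)\to s^2/2$ uniformly on
bounded sets as $\rho\to0$. Dominated convergence gives
$\av{\psi_\rho(S_{k,l})}\to\lambda_{k,l}/2$. So $G_\rho/\rho^2\to F$
uniformly on ${\cal A}(\beta)$, and $U/\rho^2\to\max F$.

By Proposition \ref{prop:upper}, it remains to show that
$\liminf C_s/\rho^2\ge F(\ul a)$ for each $\ul a\in{\cal A}(\beta)$. Fix $N$
and use the input of \cite{SWHL07}. With probability $a_k$, antenna $k$ alone
is active for the whole block, and with the remaining probability all
antennas are silent. The active antenna sends $e^{jn\vartheta}$, where
$\vartheta$ is uniform on $[0,2\pi]$ and independent of the choice of
antenna. This input obeys \eqref{eq:sum}.

When antenna $k$ is active, \eqref{eq:cov} becomes
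$\Gamma_{Z,l}(m,n)=R_{k,l}(m-n)e^{j(m-n)\vartheta}$. Therefore
$E\Gamma_{Z,l}=r_l(\ul a)\Id$, and
$V=E\|\Gamma_Z\|_F^2-\|E\Gamma_Z\|_F^2$ satisfies
\begin{equation}\label{eq:V}
\frac VN=\sum_{k,l}a_k\!\!\sum_{|n|<N}\!\!\Big(1-\frac{|n|}N\Big)
|R_{k,l}(n)|^2-\sum_l r_l(\ul a)^2 .
\end{equation}
By \eqref{eq:block} and Lemma \ref{lem:lower},
$\liminf_{\rho\to0}C_s/\rho^2\ge V/(2N)$ for every $N$. By \eqref{eq:V},
$V/(2N)\to F(\ul a)$ as $N\to\infty$.
\end{IEEEproof}

This completes the proof of the main theorem. The other limits identified in
\cite{SWHL07} are obtained next.

The channel is {\em transmit separable} if $R_{k,l}=\alpha_kR_l$ for some
autocorrelations $R_l$ and constants $\alpha_k\ge0$, which we take to be not
all zero. Let $\lambda_l$ and $I_l$ be formed from $R_l$, and put
\begin{align*}
U_\alpha&=\max_{a}\sum_l\big\{\log(1+a\alpha\rho R_l(0))
   -aI_l(\alpha\rho)\big\},\\
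c(\beta)&=\frac12\max_{a}\sum_l\big\{a\lambda_l-a^2R_l(0)^2\big\},
\end{align*}
with both maxima over $0\le a\le1/\beta$. In the nonephemeral case of
\cite{SWHL07}, where $\lambda_l>2R_l(0)^2$ for all $l$, the maximum defining
$c(1)$ is at $a=1$, and $c(1)=\sum_l\sum_{n\ge1}|R_l(n)|^2$.

Call the channel {\em uniform with gain $\alpha$} if every $\alpha_k$ equals
$\alpha$. Then $G_\rho$ and $F$ depend only on $\sum_ka_k$, so $U=U_\alpha$
and $\max F=\alpha^2c(\beta)$, whatever the value of $N_T$. Moreover, by
\eqref{eq:cov}, a separable channel with input $Z$ has the same conditional
output law, and hence the same mutual information, as the uniform channel
with gain $\alpha>0$ and input
\begin{equation}\label{eq:scale}
\hat Z_k(n)=\sqrt{\alpha_k/\alpha}\;Z_k(n).
\end{equation}

\begin{cor}\label{cor:sum}
For a transmit separable channel and $\alpha=\max_k\alpha_k$, we have
$C_s\le U_\alpha$, and both $C_s/\rho^2$ and $U_\alpha/\rho^2$ tend to
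$\alpha^2c(\beta)$ as $\rho\to0$.
\end{cor}

\begin{IEEEproof}
If $Z$ obeys \eqref{eq:sum}, so does $\hat Z$, and Proposition
\ref{prop:upper} gives $C_s\le U_\alpha$. Using only the strongest antenna
bounds $C_s$ from below by the capacity of a uniform channel with gain
$\alpha$ and $N_T=1$. By Proposition \ref{prop:limit}, both bounds have
normalized limit $\alpha^2c(\beta)$.
\end{IEEEproof}

\section{MIMO Channels with Individual Constraints}

Let $C_i(\rho,\beta)$ be the capacity when \eqref{eq:sum} is replaced by
$|Z_k(n)|^2\le1$ and $E|Z_k(n)|^2\le1/\beta$ for all $k$ and $n$.

\begin{cor}\label{cor:ind}
For a transmit separable channel and $\alpha=\sum_k\alpha_k$, we have
$C_i\le U_\alpha$ and
\[
\lim_{\rho\to0}\frac{C_i(\rho,\beta)}{\rho^2}=\alpha^2c(\beta).
\]
\end{cor}

\begin{IEEEproof}
With this $\alpha$ in \eqref{eq:scale}, $\sum_k|\hat Z_k(n)|^2$ is a convex
combination of the $|Z_k(n)|^2$. So $\hat Z$ obeys \eqref{eq:sum}, and
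$C_i\le U_\alpha$. Conversely, sending one signal on all antennas creates a
channel with $N_T=1$ and fading processes $\sum_kH_{k,l}$, which is uniform
with gain $\alpha$. Apply Proposition \ref{prop:limit} to both bounds.
\end{IEEEproof}

For nonseparable channels with individual constraints or delay spread,
\cite{SWHL07} also states upper and lower bounds that need not match. They
are separate from the main theorem and are not reproved here.

\section{Discussion of the Proof for MIMO Channels}

The spectral integral $I_{k,l}$ usually enters through a theorem about an
infinite past or about large Toeplitz matrices. In \eqref{eq:det} it appears
at finite $N$, simply because $\|v_k(\omega)\|$ does not depend on $\omega$.
The sum peak constraint is exactly the condition that the weights in Jensen's
inequality always have mass at most one. This is why several transmit
antennas require no more work than one.

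In the direct part, the main burden of an expansion of $I(Z;Y)$ is to control
the remainder in the logarithm of the mixture density $p(y)$ over an
unbounded output space. Inequality \eqref{eq:cs} removes the logarithm before
$\rho$ is sent to zero, and only polynomials remain. The choice of $g$ is
motivated by the fact that, for Rayleigh fading, it is the derivative of
$\log(p(y|z)/p(y))$ in $\rho$ at $\rho=0$. The proof does not use this fact.

The direct part also makes no use of the Gaussian law of the fading beyond
its finite fourth moments. Of the unit modulus symbols $e^{jn\vartheta}$ it
uses only orthogonality at distinct times, so it applies to each of the three
phase distributions listed in \cite{SWHL07}.

\section{SISO Channels with Delay Spread}

Finally, let
\[
Y(n)=\sqrt\rho\sum_{k=0}^{K-1}H_k(n)Z(n-k)+W(n),
\]
where the taps $H_k$ are independent fading processes of the kind above,
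$|Z(n)|\le1$, and $E|Z(n)|^2\le1/\beta$. A block now consists of $N$ outputs
and the $N+K-1$ inputs that affect them, and the capacity $C_{ds}$ is defined
as before. Concatenating independent input blocks gives
$C_{ds}\ge I(Z;Y)/(N+K-1)$ in place of \eqref{eq:block}. The channel is
{\em delay separable} if $H_k$ has autocorrelation $\alpha_kR$ for a common
$R$. Let $\lambda$ and $c(\beta)$ be formed from $R$, with $N_R=1$.

\begin{cor}
For a delay separable channel and $\alpha=\sum_k\alpha_k$,
\[
\lim_{\rho\to0}\frac{C_{ds}(\rho,\beta)}{\rho^2}=\alpha^2c(\beta).
\]
\end{cor}

\begin{IEEEproof}
Following \cite{SWHL07}, regard $Z_k(n)=Z(n-k)$ as an input to $K$ antennas.
It meets the individual constraints, so $C_{ds}\le C_i$, and Corollary
\ref{cor:ind} gives the upper bound.

For the lower bound, send $Z(n)=Be^{jn\vartheta}$, where $B\in\{0,1\}$ has
mean $a\le1/\beta$ and is independent of the uniform frequency $\vartheta$.
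The delays cancel in the conditional covariance:
\[
\Gamma_Z(m,n)=B\alpha R(m-n)e^{j(m-n)\vartheta}.
\]
As in \eqref{eq:V}, $V/N\to\alpha^2(a\lambda-a^2R(0)^2)$. Lemma
\ref{lem:lower} gives $\liminf_{\rho\to0}C_{ds}/\rho^2\ge V/(2(N+K-1))$. Let
$N\to\infty$ and maximize over $a$.
\end{IEEEproof}

\end{document}
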